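# Exact Creep Barrier of Flux Lines Pinned by Planar Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The activation barrier for flux creep across randomly placed parallel defect planes is determined exactly in the limit of small current density $J$. We treat the uniaxial elastic model of the planar glass directly in three dimensions, for any defect strength. All metastable states and all droplet shapes are admitted. The sample thickness is sent to infinity first, so that rare regions are included. We prove that
$$U(J)\simeq\frac{\pi}{3}\left[\frac{\Gamma(1/3)}{\Gamma(2/3)}\right]^3\frac{\Sigma_y\Sigma_z\,(c_{11}/\ell)^{1/2}}{(JB)^{3/2}} .$$
The defects enter only through the interface tensions $\Sigma_y$ and $\Sigma_z$, which are shown to be positive however weak the defects are. Rare regions neither change the exponent $3/2$ nor produce logarithmic factors. The amplitude follows from the Poisson statistics of the soliton energies, which we derive, and from an exactly solvable Markov process for the stress profile of the most stable state.

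## I. INTRODUCTION

A type-II superconductor carries a current with little loss only if its flux lines (FLs) are held by defects. At small current density $J$ the FLs move by thermal activation over a barrier $U(J)$ that diverges as a power of $1/J$. Scaling arguments give the creep exponent $1/2$ for point impurities and $1$ for FL bundles pinned by columnar defects [1].

Parallel planar defects, such as twin boundaries, pin more effectively. Petković, Emig and Nattermann [2,3] found that they produce a *planar glass*, with a transverse Meissner effect, a threshold for shear, and the creep law
$$\rho\sim e^{-(J_D/J)^{3/2}},\qquad J_D=\mathcal C\,\frac{(\Sigma_y\Sigma_z)^{2/3}(c_{11}/\ell)^{1/3}}{B\,T^{2/3}} .\tag{1}$$
For weak defects their argument rests on an expansion around six dimensions (see also Ref. [4]). For strong defects it rests on an assumed droplet shape. The constant $\mathcal C$ was not determined. Moreover, only typical droplets were considered. Reference [3] expected rare regions to control the resistivity of large samples and left this question open. We know of no later work that settles it.

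The question has a history in one-dimensional hopping conduction, where rare breaks dominate the Ohmic resistance [5]. Creep of a pinned one-dimensional medium was related to hopping in Refs. [6,7], with the compressibility acting as the density of states. Fogler and Kelley [8] then showed, for noninteracting electrons on Poisson distributed levels, that a strong field overruns the breaks. They obtained the exact coefficient from a directed percolation problem. Their picture is the closest precursor of ours. For FLs, however, neither the levels nor the hopping rule are given, and both have to be derived from the elastic theory.

In this paper we carry out this derivation and solve the resulting percolation problem, which differs from that of Ref. [8]. We obtain upper and lower bounds on the barrier that coincide as $J\to0$. With the Arrhenius law used in Ref. [3], they give Eq. (1) with
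$$\mathcal C=\left(\frac\pi3\right)^{2/3}\left[\frac{\Gamma(1/3)}{\Gamma(2/3)}\right]^2\approx4.04$$
for every strength of the defects.

Section II defines the model and states the result. Section III describes the low-lying excitations, and Sec. IV solves the percolation problem. The two bounds are proved in Sec. V and discussed in Sec. VI. The proofs for Sec. III and a list of symbols are in the Appendices.

## II. THE PLANAR GLASS PHASE

### A. Model

We use the model of Ref. [3] for the displacement $u$ normal to the defects,
$$\mathcal H=\int d^3r\Big[\frac{c_{11}}2(\partial_xu)^2+\frac{c_{66}}2(\partial_yu)^2+\frac{c_{44}}2(\partial_zu)^2-JBu\Big]+\sum_i\int dy\,dz\,W\big(u(x_i,y,z)-\alpha_i\big).\tag2$$
The sample is a slab $0\le x\le L$ with free surfaces. The positions $x_i$ form a Poisson process with mean spacing $\ell_D$. The phases $\alpha_i$ are independent and uniform modulo the spacing $\ell$ of the FL planes, as appropriate for $\ell\ll\ell_D$.

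The potential $W$ is any smooth $\ell$-periodic function whose global minimum is nondegenerate and unique within a period. This includes the potential of Ref. [3]. We normalize it by $0=W(0)\le W\le W_0$.

We measure $u$ in units of $\ell$, and $x,y,z$ in units of $\ell_D$, $\ell_D\sqrt{c_{66}/c_{11}}$, $\ell_D\sqrt{c_{44}/c_{11}}$. The energy unit is $\ell^2\ell_D\sqrt{c_{44}c_{66}}$, and the force becomes $f=JB\ell_D^2/(c_{11}\ell)$.

A function of $x$ alone is called a *profile*. Its energy per unit area on an interval $I$, which contains $N_I$ defects, is
$$E_I[\psi]=\frac12\int_I\psi'^2dx+\sum_{x_i\in I}W(\psi(x_i)-\alpha_i).$$
Adding $fx^2/2$ to the displacement leaves the distribution of the phases unchanged and moves the force to the surface. With $\mathbf r=(y,z)$, the energy of a field $v(x,\mathbf r)$ relative to a profile $u(x)$ is then $\mathcal T+\mathcal V$, where
$$\mathcal T=\frac12\int dx\,d^2r\,|\nabla_{\mathbf r}v|^2,\qquad \mathcal V=\int d^2r\,\big(F[v(\cdot,\mathbf r)]-F[u]\big),\qquad F[\psi]=E_{[0,L]}[\psi]-fL\,\psi(L).$$

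### B. Interface tension

A *staircase* of period $w\ge1$ on $I$ is a field with $v(x,s+w)=v(x,s)+1$. At each end of $I$ it equals $s/w$ plus a free constant. Its minimal cost per step is
$$\tau_w(I)=\min_v\int_0^wds\,\Big(\tfrac12\|\partial_sv\|^2+E_I[v]-e_I\Big),\qquad e_I=\min E_I ,$$
where $\|\cdot\|$ is the $L^2$ norm in $x$.

Staircases on adjacent intervals can be joined after a translation in $s$, so $\tau_w$ is subadditive. By the subadditive ergodic theorem, $\tau_w(I)/|I|$ converges to a constant $\sigma_w$, almost surely and in the mean. We define
$$\sigma=\inf_w\sigma_w,\qquad \Sigma_y=\sigma\frac{\ell^2\sqrt{c_{11}c_{66}}}{\ell_D},\qquad \Sigma_z=\sigma\frac{\ell^2\sqrt{c_{11}c_{44}}}{\ell_D}.$$
A tilt or shear $1/w$ costs the energy density $\sigma_w/w$. These are therefore the tensions that fix the thresholds for tilt and shear. Appendix C shows that $\sigma>0$.

### C. Activation barrier

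Consider continuous paths of fields $v$, with $v-u$ of bounded support and in $H^1$, that lead from $u$ to $\mathcal T+\mathcal V<0$. The escape barrier $U[u]$ is the infimum over such paths of the highest energy reached. Steady creep at low temperature is limited by the state with the largest escape barrier [9]. We therefore study
$$U_L(f)=\sup_uU[u],$$
where the supremum is over all profiles.

**Theorem.** *For every $\epsilon>0$ and every sufficiently small $f>0$, almost surely for all large $L$,*
$$1-\epsilon\le\frac{U_L(f)}{\pi\sigma^2(\gamma/f)^{3/2}}\le1+\epsilon,\qquad \gamma=3^{-2/3}\left[\frac{\Gamma(1/3)}{\Gamma(2/3)}\right]^2\approx1.882 .\tag3$$

In physical units this is the formula in the abstract. Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. LOW-LYING EXCITATIONS

### A. Tilt symmetry and decoupling

Fix the end values of a profile on $I$ modulo 1. We call them its *end phases*, and we leave the winding number free. The *excess* $X[\psi]\ge0$ is the energy above the ground state with these end phases.

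Let $S_n$ be the minimal energy at winding $n$. The *levels* $\mu_n=S_{n+1}-S_n$ are the energies for adding a soliton. They are nondecreasing in $n$. Indeed, the minimizers for $n$ and $n+2$ differ by exactly 1 at some point, and splicing them there gives two profiles of winding $n+1$. For $|I|\ge1$, a level differs from the corresponding mean slope by at most $W_0N_I+1$.

A *tilt* $p(x)$ adds $-\int p\,\psi'dx$ to the energy. A constant tilt lowers all levels by $p$. The substitution $\psi\to\psi+\int^xp$ removes the tilt and preserves the distribution of the phases [10]. This symmetry is exact on a finite interval if the end phases are drawn uniformly and independently. We call such auxiliary end phases *reference phases*. With them the levels form a stationary point process in $\mu$, of density $|I|$.

The symmetry also makes low-lying states rigid. Let $u$ be the reference ground state, and let $\Delta$ be the increment of $\psi-u$ between $x$ and $x'$. For $t>0$ and all $\psi$,
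$$t|\Delta|\le X[\psi]+r,\qquad r\ge0,\qquad \overline r=t^2|x'-x| ,\tag4$$
where $r$ does not depend on $\psi$ and the bar is the disorder average.

To see this, put $G(t)=\max_\psi\{t[\psi(x')-\psi(x)]-E_I[\psi]\}$. Then $\pm t\Delta-X$ is at most $G(\pm t)-G(0)\mp t[u(x')-u(x)]$. Both bounds are nonnegative, and we take their sum as $r$. The symmetry gives $\overline{G(t)}-\overline{G(0)}=t^2|x'-x|/2$.

An interval is an *$\eta$-buffer* if the right end phases of any two profiles on it can be interchanged at a total cost of at most $\eta$. Appendix A shows that, for every $k$ and all large $b$,
$$\mathrm{Prob}\{[0,b]\text{ is not a }b^{-k}\text{-buffer}\}\le b^{-k}.\tag5$$

If a segment is flanked by two buffers, two profiles can exchange their parts on it, up to integer shifts. The sum of their excesses rises by at most $2\eta$. When one of the two is a ground state, we say that the part of the other has been *transplanted* into it.

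### B. Soliton gas

Let $m$ be a large length, which will be of order $f^{-1/2}$. Put $b=\lfloor m^{1/100}\rfloor$ and $\eta=m^{-3}$. A *block* has length $\lambda=Mm$, rounded to a multiple of $b^2$, with $M$ fixed. It consists of *windows* $I_1,\dots,I_{\bar k}$ of length $b^2$. The *core* of a window is obtained by removing a length $2b$ at each end. The block and each window have independent reference phases, and $u$ denotes the reference ground state of the block.

Fix $K$, and call a window *active* if it has a level $\mu_k$ with $|\mu_k|\le2K/m$. Appendix B proves that the following statements hold with probability tending to one as $m\to\infty$.

**(S1)** All intervals $[jb,(j+1)b]$ of the block are $\eta$-buffers for all constant tilts $|p|\le1$. No window has two levels in $[-3K/m,3K/m]$. In this energy range, the points $(\xi,\omega)=(\text{position of }I_k/m,\ m\mu_k)$ can be matched, up to $o(1)$, with a Poisson process of unit density.

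**(S2)** For *arbitrary* end phases, an active window has a level within $4\eta$ of $\mu_k$.

**(S3)** For every profile on the block with $X[\psi]\le K/m$ there are integers $n_0,\dots,n_{\bar k}$ with the following properties.

- The difference $\psi-u$ equals $n_0$ and $n_{\bar k}$ at the ends of the block. It equals $n_{k-1}+o(1)$ and $n_k+o(1)$ at the ends of the $k$th core.
- The charge $q_k=n_k-n_{k-1}$ is $0$ or $\operatorname{sgn}\mu_k$ in active windows, and $0$ in the others.
- Uniformly in $\psi$,
$$X[\psi]\ge\sum_k\mu_kq_k-o(1/m),\qquad\sum_k\int_{I_k}|\psi-u-n_{k-1}|\,dx=o(m).$$

Conversely, every such pattern with $\sum\mu_kq_k\le K/2m$ is realized with $X\le\sum\mu_kq_k+o(1/m)$.

### C. Domain walls

The tension enters through an effective local potential $g(x,u)\ge0$ of period 1 in $u$. Put $\sigma_g(x)=\int_0^1\sqrt{2g(x,u)}\,du$. Appendix C proves the following.

**(W)** For each $\delta>0$ there are $g_0$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and any $\eta>0$, the following holds with probability at least $1-\delta$. There are end phases on $[0,\lambda]$ and a potential $g\le g_0$ such that
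$$\int g(x,\psi(x))\,dx\le X[\psi]+\eta,\qquad \int_x^{x'}\sigma_g\ge\sigma(x'-x)-\delta\lambda\tag6$$
for all $\psi$ with these end phases and all $0\le x<x'\le\lambda$.

## IV. CRITICAL STATE OF POISSON LEVELS

Moving a soliton backward over a distance $d$ advances the FLs in between by one period. If this gains the energy $G$ per unit area, a cylindrical droplet has the barrier $\pi\sigma^2d^2/G$. This suggests that below the barrier $\pi\sigma^2m^3$ a soliton can move from $(\xi',\omega')$ to $(\xi,\omega)$, with $\xi<\xi'$, exactly when
$$\omega'-\omega>(\xi'-\xi)^2.\tag7$$
Section V justifies this rule. Here we construct the steepest Fermi line $P(\xi)$ that is stable under it.

Start from $P(0)=\zeta(0)=0$ and evolve according to $P'=2\zeta$ and $\zeta'=1$. Then $P$ follows a parabola with apex $(\xi-\zeta,P-\zeta^2)$. Carry along the arc
$$\{(\xi-v,\ P(\xi)-v^2):\ 0<v<\zeta\}.$$
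When the arc hits a Poisson point, at parameter $v$, reset $\zeta$ to $v$. That point becomes the new apex. This construction has three properties.

**(a)** Successive apexes satisfy Eq. (7), because $\zeta^2-v^2>(\zeta-v)^2$.

**(b)** If $(\xi,\omega)$ is the origin or a Poisson point above the graph of $P$, then $P(\xi')\le\omega+(\xi'-\xi)^2$ for all $\xi'\ge\xi$. Indeed, $P(\xi')-(\xi'-\xi)^2$ starts at $P(\xi)$ and increases only while the apex lies to the left of $\xi$. If it reaches $\omega$, the point is hit and the increase stops for good.

**(c)** The arc moves upward at each fixed abscissa, with speed $2(\zeta-v)$. It never sweeps the same region twice. Hence $\zeta$ is a Markov process that jumps into $dv$ at the rate $2(\zeta-v)\,dv$.

The mean drift of $\zeta$ is $1-2\zeta^3/3$, and its jumps have a positive density on $(0,\zeta)$. The Foster–Lyapunov criterion, applied to powers of $\zeta$, shows that the process is ergodic with bounded moments. Its stationary density obeys
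$$\varpi'(\zeta)=-\zeta^2\varpi(\zeta)+2\Phi(\zeta),\qquad\Phi(\zeta)=\int_\zeta^\infty(v-\zeta)\varpi(v)\,dv .$$
Since $\varpi=\Phi''$, one integration gives
$$\Phi''+\zeta^2\Phi'-2\zeta\Phi=0 .$$
The decaying solution is
$$\Phi\propto e^{-\zeta^3/3}\,\Psi\big(\tfrac43,\tfrac23;\tfrac{\zeta^3}3\big)=\frac{3\Gamma(1/3)}{2\Gamma(2/3)}-3^{5/3}\frac{\Gamma(2/3)}{\Gamma(1/3)}\,\zeta+O(\zeta^3),$$
where $\Psi$ is Tricomi's confluent hypergeometric function. This solution is positive and decreasing. Hence $\Phi''\ge0$ and $\Phi''(0)=0$, as required.

Normalization means $\Phi'(0)=-1$, and the mean of $\zeta$ is then $\Phi(0)$. Therefore, almost surely and in the mean,
$$\lim_{\xi\to\infty}\frac{P(\xi)}\xi=-\frac{2\Phi(0)}{\Phi'(0)}=\gamma .\tag8$$

## V. FLUX LINE CREEP

### A. Droplets

Under a dilation of $\mathbf r$, $\mathcal T$ is invariant and $\mathcal V$ scales like an area. As for scalar fields in the plane [11], this gives
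$$U[u]=\inf\{\mathcal T[v]:\ \mathcal V[v]<0\}.\tag9$$
Every escape path passes through fields with $\mathcal V$ negative and arbitrarily close to zero, which proves "$\ge$". Conversely, take a field with $\mathcal V<0$, shrink it strongly, and reach it from $u$ by linear interpolation. Then dilate it. The energy never exceeds $\mathcal T+o(1)$ and finally becomes negative.

Let $\psi_s$, $0\le s\le h$, be a path of profiles that ends at $u$ and starts with $F[\psi_0]=F[u]-G$, where $G>0$. Put
$$A_1=\tfrac12\int\|\partial_s\psi_s\|^2ds,\qquad A_2=\int(F[\psi_s]-F[u])_+\,ds,\qquad A=A_1+A_2 .$$
Use this path as the wall of a circular droplet of radius $R$. Then $\mathcal T\le2\pi(R+h)A_1$ and $\mathcal V\le2\pi(R+h)A_2-\pi R^2G$. The last expression is negative for $R=2A_2/G+h$. Hence
$$U[u]\le4\pi A_1(A_2/G+h)\le\pi A^2/G+4\pi hA .\tag{10}$$

We also need a cruder bound. Suppose that $\psi=u$ outside an interval with $N$ defects, and that $G=F[u]-F[\psi]>0$. Convexity of the elastic energy gives $F[u+t(\psi-u)]-F[u]\le W_0N-tG$ for $0\le t\le1$. Apply Eq. (10) to the linear path with $h=1$ that starts at $t=\min(1,2W_0N/G)$. This yields
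$$U[u]\,G\le8\pi W_0N\|\psi-u\|^2.\tag{11}$$
For $N=0$ the bound follows by letting $t\to0$.

### B. Upper bound

Suppose that some profile has $U[u]\ge(1+\epsilon)\pi\sigma^2m^3$. We show that, for large $m$ and $L\to\infty$, this forces $f\le(\gamma+2\epsilon)/m^2$. In this subsection $u$ denotes that profile.

First take for $\psi$ in Eq. (11) the chord of $u$ on an interval $I$. This gives
$$\int_I(u'-\text{mean slope})^2dx\le4W_0N_I\qquad\text{if }N_I|I|^2\le cm^3 .\tag{12}$$

For a window $I$, let $\mu^-_I\le\mu^+_I$ be the levels for removing and for adding one winding, at the end values of $u$. Consider two windows, $I$ to the left of $I'$, at distance $d$. Assume that each contains at most $2b^2$ defects.

Let $\tilde u$ equal $u+1$ between the windows and $u$ outside them, and let it be optimal inside them. It gains $G\ge\mu^-_{I'}-\mu^+_I$. By Eq. (12), $|\tilde u-u|\le Cb^2$ in the windows. Equation (11) therefore gives
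$$\mu^-_{I'}\le\mu^+_I+C(N+d+m)^2/m^3,\tag{13}$$
where $N$ counts the defects from $I$ to $I'$. The same bound holds if $I$ is replaced by the left surface, with $\mu^+=0$. It also holds if $I'$ is replaced by the right surface, with $\mu^-=fL$.

*Sharp hopping rule.* Fix $w$ such that $\sigma_w^2<(1+\epsilon/2)\sigma^2$. Call a block *regular* if no window has more than $2b^2$ defects and $\tau_w(I)\le\sigma_w|I|+o(m)$ for all subintervals. This has probability tending to one, by subadditivity on a fine grid and the bound $\tau_w(I)\le C(|I|+N_I)$. We claim that in a regular block
$$\mu_I^+\le C/m,\quad\mu^-_{I'}\ge0,\quad d\ge cm\quad\Longrightarrow\quad\mu^-_{I'}-\mu^+_I\le d^2/m^3.\tag{14}$$

Let $v$ be the optimal staircase on the interval $Z$ between the windows. It increases with $s$ (Appendix C). On $Z$ put
$$\psi_s=\min\{\max\{v(\cdot,s),u\},\,u+1\}.$$
In each window put $\psi_s=u+t(s)(\tilde u-u)$, where $t(s)$ is the linear ramp of duration $w$ fixed by continuity. This path connects $u$ and $\tilde u$.

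The sets $\{u<v+n<u+1\}$, $n\in\mathbb Z$, partition the points at which $v-u$ is not an integer. Since $W$ is periodic, it follows that
$$\int_{-\infty}^{\infty}\Big(\tfrac12\|\partial_s\psi_s\|_Z^2+E_Z[\psi_s]-E_Z[u]\Big)ds=\int_0^w\Big(\tfrac12\|\partial_sv\|^2+E_Z[v]-E_Z[u]\Big)ds\le\tau_w(Z).$$

Next we bound the duration $h$. Equation (12), applied to overlapping intervals of length $cm$, gives $\int(u'-\bar p)^2\le Cm$ on the block for some constant $\bar p$. The mean slope in any window is thus within $C\sqrt m$ of $\bar p$. The assumptions on $\mu^\pm$ then imply $|\bar p|\le C\sqrt m$, so $u$ varies by at most $Cm^{3/2}$. For some $s$ we have $E_Z[v]\le Cm$, so that $v(\cdot,s)$ varies by at most $Cm$. Hence $h\le Cm^{3/2}$.

The two windows add at most $Cb^6+Ch/m=o(m)$ to the action. By Eq. (11), $F[\psi_s]-F[u]\ge-C/m$, so taking the positive part also adds only $o(m)$. Thus $A\le\sigma_wd+o(m)$. Since $hA=O(m^{5/2})$, Eq. (10) proves Eq. (14).

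*Crossing a block.* Start the construction of Sec. IV at the lowest Poisson point with $0<\xi<1$ and $\omega>0$. Its mean height is 1, and the points above it are independent of it. Run the construction over the length $M-1$.

Call the block *good* if it is regular, satisfies (S1) and (S2), and has all apexes below $K$. We also require that successive apexes are at least $c$ apart and satisfy Eq. (7) with margin $c$. At fixed $M$, the probability of a bad block is arbitrarily small for large $K$, small $c$ and large $m$.

Suppose that $\mu^-\le0$ in the window of the first apex. By (S2), $\mu^+\le\mu_k+4\eta$ there. At the next apex, of energy $\mu_{k'}$, the inequality $\mu^-\ge\mu_{k'}-4\eta$ would contradict Eqs. (7) and (14). So (S2) gives $\mu^+\le\mu_{k'}+4\eta$. By induction this bound reaches the last apex. That apex lies within $(\zeta+2)m$ of the end of the block, where $\zeta=\zeta(M-1)$.

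*Crossing the sample.* Let $p$ be the bound on $\mu^+$ obtained from a good block. Examine the following blocks in turn until a good one appears. After $k$ bad blocks, containing $N_k$ defects in total, examine the next block at the tilt
$$p+C(\zeta+1+kM+N_k/m)^2/m .$$
If that block is good, Eq. (13) supplies the starting condition $\mu^-\le0$ relative to this tilt. The procedure begins at the left surface with $p=0$.

Each tilt depends only on earlier blocks, and not on $u$. By the tilt symmetry, the blocks so examined are independent and identically distributed. As the probability of a bad block tends to zero, so does the mean square of $kM+N_k/m$. The mean increase of $p$ from one good block to the next is then at most $[\overline{P(M-1)}+C]/m$, with $C$ independent of $M$. By Eq. (8), this is at most $(\gamma+\epsilon)M/m$ for large $M$.

The last step, to the right surface, adds $o(L)$ by Eq. (13). The law of large numbers gives $fL\le(\gamma+2\epsilon)L/m^2$ for large $L$. This proves the upper bound in Eq. (3).

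### C. Lower bound

Let $f<(1-2\epsilon)(\gamma-\epsilon)/m^2$. We construct a profile $u^*$ and a functional $\mathcal D$ with $\mathcal D[u^*]=0$. They satisfy $F[\psi]\ge F[u^*]$ for $\psi\le u^*$, and
$$\tfrac12\|\delta\mathcal D/\delta\psi\|^2\le F[\psi]-F[u^*]+a\,\mathcal D[\psi]^2\quad\text{for }\psi\ge u^*,\qquad a=\frac{1+O(\epsilon)}{\sigma^2m^3}.\tag{15}$$

These two properties control droplets of every shape. Let $\mathcal V[v]<0$. Replacing $v$ by $\max(v,u^*)$ increases neither $\mathcal T$ nor $\mathcal V$, so we may assume $v\ge u^*$. Put $D(\mathbf r)=\mathcal D[v(\cdot,\mathbf r)]$. Equation (15) shows that $\int D^2>0$. The sharp planar Sobolev (isoperimetric) inequality, the Cauchy–Schwarz inequality and Eq. (15) give
$$4\pi\int D^2\le\Big(\int|\nabla D|\Big)^2\le4\mathcal T\Big(\mathcal V+a\int D^2\Big)\le4a\mathcal T\int D^2 .$$
By Eq. (9), $U[u^*]\ge\pi/a$, which is the lower bound in Eq. (3).

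*The state.* We go through the blocks from left to right and raise the tilt from $0$ to $fL$. Across a bad block the tilt stays constant. Across a good block it rises by $p_*$, the smaller of $(\gamma-\epsilon)M/m$ and the amount still missing. We describe each block after removing its incoming tilt, and $u$ again denotes its reference ground state.

Give the $k$th window the tilt $p_k=\min\{P(\xi_k)/m,\,p_*\}$, where $\xi_k=kb^2/m$. Then $p_0=0$, and $\beta_k=p_{k+1}-p_k$ lies between $0$ and $Cb^2/m^2$. For $0\le k<\bar k$, let $y_k$ be the left end of core $k+1$, and put $n_k[\psi]=\lceil(\psi-u)(y_k)-\tfrac12\rceil$.

A block is now called *good* if it meets four conditions. The constants are chosen in the order listed.

1. We have $p_{\bar k}=p_*$. The Poisson points with $0\le\omega\le\gamma M$ are at horizontal distance at least $c$ from one another and from the ends of the block.
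2. Property (W) holds, with $\delta$ so small that $\int_I\sigma_g\ge(1-\epsilon)\sigma|I|$ whenever $|I|\ge cm/2$.
3. With $\Delta(x)=(\psi-u)(x)-(\psi-u)(\lambda)$, all profiles with the reference phases satisfy
$$R[\psi]\equiv\frac1m\int|\Delta|\,dx+\frac{b^2}m\sum_k|\Delta(y_k)|\le\kappa\,mX[\psi]+C_\kappa .\tag{16}$$
Here $\kappa$ is small, depending on $\epsilon$, $M$ and $g_0$. Equation (16) follows, with probability close to one, by averaging Eq. (4) with $t=C/(\kappa m)$.
4. Properties (S1) and (S3) hold, with a large constant $K$ in the proof below and $2K$ as their energy parameter. The number of active windows is bounded. Their levels differ from one another, and from $0$, $p_k$ and $p_*$, by at least $c'/m$.

For large $M$ and then large $m$, a block is good with probability at least $1-\epsilon$, whatever the earlier blocks are. The tilt therefore reaches $fL$ for large $L$.

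Define $u^*$ as a minimizer of
$$\tilde F[\psi]=F[\psi]+\sum_{\text{good blocks}}\sum_k\beta_kn_k[\psi].$$
A minimizer exists because $\tilde F$ is lower semicontinuous and, since $\sum\beta_k=fL$, invariant under $\psi\to\psi+1$. Because $\beta_k\ge0$, we have $F[\psi]\ge F[u^*]$ for $\psi\le u^*$.

The functional $\tilde F$ is a sum of block energies, each invariant under integer shifts. Let $Q\ge0$ be the amount by which a block energy can be lowered at the end phases of $\psi$. Then
$$F[\psi]-F[u^*]\ge\sum_{\text{good blocks}}\Big(Q-\sum_k\beta_k\nu_k\Big),\qquad\nu_k=n_k[\psi]-n_k[u^*].$$
It suffices to find, for each good block, a functional $\mathcal D\ge0$ of the profile in that block such that
$$\tfrac12\|\delta\mathcal D/\delta\psi\|^2\le Q-\sum_k\beta_k\nu_k+a\mathcal D^2\qquad\text{for }\psi\ge u^* .\tag{17}$$
The sum of these functionals then satisfies Eq. (15).

*One block.* Transplant $\psi$ and $u^*$ to the reference phases, using the first buffer at tilt $0$ and the last buffer at tilt $p_*$. Below, $X$, $R$ and $n_{\bar k}$ refer to the transplanted profiles. Their block energies exceed the minimum by at most $Q+2\eta$ and $2\eta$, respectively. Up to a constant, the block energy is
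$$X-\sum_k\beta_k(n_{\bar k}-n_k)=X-\sum_kp_kq_k .$$
It vanishes at $u$, and the sum is bounded by $C(R+1)/m$. Equation (16) therefore gives
$$X\le(1+\epsilon)Q+C/m .\tag{18}$$
Here and in the case $Q\ge K/m$ below, $C$ does not depend on $K$.

Set $g=0$ in the two outer buffers, and define
$$\mathcal D_0[\psi]=\int dx\int_{u^*(x)}^{\psi(x)}\sqrt{2g(x,t)}\,dt .$$
A further transplant, to the end phases of (W), shows that
$$\tfrac12\|\delta\mathcal D_0/\delta\psi\|^2=\int g(x,\psi)\,dx\le X+3\eta .$$

For $Q<K/m$, property (S3) and the bound $g\le g_0$ give
$$\mathcal D_0=\sum_k\nu_{k-1}\int_{I_k}\sigma_g+o(m).\tag{19}$$
These values lie within $o(m)$ of a bounded number of arithmetic progressions, whose step is $\int\sigma_g\ge\sigma\lambda/2$. We can therefore choose a smooth function $\chi$, with $\chi(0)=0$ and $0\le\chi'\le1$, whose derivative vanishes at all these values and which obeys $\chi(t)\ge[1-o(1)]t-o(m)$. Put
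$$\mathcal D=(1-2\epsilon)\chi(\mathcal D_0).$$

*Case $Q\ge K/m$.* By Eq. (18), the left side of Eq. (17) is at most $(1-2\epsilon)Q$ for large $K$. Since $R[u^*]\le C$, we have
$$\mathcal D_0\ge\nu_{\bar k}\int\sigma_g-\sqrt{2g_0}\,m\,(R[\psi]+C).$$
This bounds $\nu_{\bar k}$ from above. With Eq. (16) and small $\kappa$ we obtain
$$\sum_k\beta_k\nu_k\le C\mathcal D_0/m^2+\epsilon Q+C/m\le a\mathcal D^2+\epsilon Q+C'/m .$$
For large $K$ the last term is below $\epsilon Q$, and Eq. (17) follows.

*Case $Q<K/m$.* The left side of Eq. (17) vanishes. If all $\nu_k$ vanish, there is nothing to prove.

By (S3), the charges of $u^*$ minimize $\sum(\mu_k-p_k)q_k$. Thus a level is occupied in $u^*$ if $\mu_k<p_k$, and it is empty otherwise. Property (S3) and summation by parts give
$$Q-\sum_k\beta_k\nu_k\ge\sum_k\mu_k(\nu_k-\nu_{k-1})-p_*\nu_{\bar k}-o(1/m).$$

Decompose the step function $\nu\ge0$ into indicator functions of intervals. Each interval starts at an empty level $\mu$, or at the left end with $\mu=0$. It ends at an occupied level $\mu'$, or at the right end with $\mu'=p_*$. The right side of the last inequality equals $-\sum(\mu'-\mu)-o(1/m)$.

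If all intervals have $\mu'<\mu$, this expression is positive by condition 4. Otherwise consider the intervals with $\mu'\ge\mu$. Their lengths $d_i$ are at least $cm/2$ by condition 1. Property (b) of Sec. IV gives $\mu'-\mu\le[1+o(1)]d_i^2/m^3$ for each of them. Hence
$$\sum_k\beta_k\nu_k-Q\le(1+\epsilon)\Big(\sum_id_i\Big)^2\Big/m^3 .$$
Equation (19) and condition 2 give $\mathcal D\ge(1-4\epsilon)\sigma\sum_id_i$. So Eq. (17) holds with $a=(1+\epsilon)/[(1-4\epsilon)^2\sigma^2m^3]$. This completes the proof of the theorem.

## VI. DISCUSSION

An infinite sample contains arbitrarily long stretches without low-lying solitons. They do not dominate the barrier, because stress builds up across them. In the construction of Sec. IV, crossing a length $\zeta m$ in one hop takes a drop $\zeta^2/m$ in soliton energy. The probability of such a hop falls off like $e^{-\zeta^3/3}$. Long hops therefore make a finite contribution to $\gamma$. This is the mechanism found for electrons in Ref. [8].

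The tensions can be eliminated in favor of static thresholds. In the notation of Ref. [3], the transverse Meissner field is $H_{x,c}=4\pi\Sigma_z/(B\ell)$ and the critical shear stress is $\sigma_{xy,c}=\Sigma_y/\ell$. Equation (3) becomes
$$U(J)\simeq\frac1{12}\left[\frac{\Gamma(1/3)}{\Gamma(2/3)}\right]^3H_{x,c}\,\sigma_{xy,c}\left(\frac{c_{11}\ell^3}{B}\right)^{1/2}J^{-3/2}.$$
The numerical factor is about $0.645$, and no adjustable parameter remains.

The theorem concerns the energy landscape of Eq. (2). The step from the barrier to $\rho\sim e^{-U/T}$ is the usual Arrhenius assumption, which we have not derived. Very wide samples, in which many droplets grow at once, need a separate kinetic analysis. Point impurities, dislocations and the thermal renormalization of the tensions are not included. The proof gives no useful estimate of the current at which the asymptotic law sets in.

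## APPENDIX A: DECOUPLING

Equation (5) is related to the contraction of minimizers in the randomly forced Burgers equation [12]. We give a direct proof for the present disorder.

Let $\eta(I)$ be the least $\eta$ for which $I$ is a buffer. It suffices to test pairs of ground states. The quantity $\eta(I)$ cannot increase when $I$ is enlarged. It is at most $1/4$ if $I$ contains an empty interval of unit length.

A *clamp* consists of an empty unit gap, a cluster, and a second empty unit gap. The cluster has length $1/n$ and contains exactly $n$ defects, whose phases lie within $1/n$ of the first one. Clamps occur with positive probability. For large $n$ they have two properties.

- Any end phases can be joined across the clamp with energy at most $1/2$, by passing through the common well.
- A profile with energy at most 1 on the clamp stays within $C/\sqrt n$ of that well on the cluster. Indeed, it varies there by at most $\sqrt{2/n}$, and $W\le1/n$ at one of the defects.

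Take two ground states of an interval that contains a clamp. Shift one by an integer so that their difference $\Delta$ is small on the cluster. Let $\rho$ bound $|\Delta'|$ in the two gaps. At each defect of the cluster, $\Delta'$ jumps by $\kappa_i\Delta(x_i)$ with $\kappa_i\ge W''(0)/2$. Integration by parts over the cluster gives
$$cn\max\Delta^2\le\int\Delta'^2+\sum_i\kappa_i\Delta(x_i)^2\le2\rho\max|\Delta| .$$
Hence $\max|\Delta|\le C\rho/n$. Interchanging the two profiles across the right gap costs the product of the values of $\Delta$ at its ends. This is at most $C\rho^2/n$.

Now suppose that $\eta([0,l])\le\delta$ with probability at least $1/2$. Take $l$ so large that, with probability at least $1/2$, one of the consecutive slots of length $2+1/n$ in $[0,l]$ is a clamp. Consider three adjacent intervals of length $l$. With probability at least $1/8$, the outer two are $\delta$-buffers and the middle one contains such a clamp.

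Condition on this event and on the first clamp slot. A tilt in one of its gaps rotates all phases to the right of that gap by a common amount. This preserves the conditioning, so Eq. (4) remains valid across the gap.

The middle part of any ground state can be transplanted to the reference phases with excess at most $2\delta$. Equation (4) with $t=\sqrt\delta$ then gives $\rho\le C\sqrt\delta$ for all pairs of ground states at once, with conditional probability at least $1/2$. Thus $\eta([0,3l])\le C\delta/n$ with probability at least $1/16$, where $C$ does not depend on $n$.

Eleven independent trials give $\eta([0,33l])\le C\delta/n$ with probability at least $1/2$. We iterate this step. Since $n$ is arbitrary, the median of $\eta([0,l])$ decays faster than any power of $l$. Dividing $[0,b]$ into $\lfloor\sqrt b\rfloor$ independent pieces proves Eq. (5).

## APPENDIX B: STATISTICS OF THE SOLITON LEVELS

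*Proof of (S1).* For $|p|\le1$, the quantity $\eta(I)$ is Lipschitz in the tilt, with constant $C(|I|+N_I)$. Equation (5) and a union bound over a grid of tilts of spacing $m^{-4}$ give the statement on buffers.

For the levels we follow the strategy used for Anderson localization [13]. Their mean density is known, so we need only a bound on close pairs. Condition on the defect positions in a window $I$, and put $Y=|I|+N_I$.

Suppose that two levels lie in $[-e,e]$, with $e$ small. Then three consecutive windings have excess at most $2e$. Splice the outer two minimizers at a point where they differ by 1. This gives four profiles of excess at most $4e$. Their increments $\mathbf h=(h_1,h_2)$, to the left and to the right of the splice, form the corners of a unit square.

These profiles satisfy $\int\psi'^2\le CY$. We may therefore move the dividing point to a fixed grid of $CY^2$ points, changing each $h_i$ by less than $1/10$.

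Fix a grid point and apply tilts $\mathbf t=(t_1,t_2)\in[0,1]^2$ on its two sides. By the tilt symmetry, the probability of such a quadruple does not depend on $\mathbf t$. It therefore equals the mean area of the set of $\mathbf t$ for which a quadruple exists.

The center of the square, rounded to $\frac1{10}\mathbb Z^2$, takes at most $CY^2$ values. Suppose that $\mathbf t$ and $\mathbf t'$ have the same rounded center. Near-minimality gives $(\mathbf t-\mathbf t')\cdot(\mathbf h-\mathbf h')\ge-8e$ for any members of the two quadruples. Choosing opposite corners yields $|\mathbf t-\mathbf t'|\le Ce$. The area is thus at most $CY^2e^2$.

Summing over the grid, the probability of two levels is at most $CY^4e^2$. There are never more than $CY^2$ levels in $[-1,1]$. For $e=3K/m$, the mean number of levels in the block that share a window is therefore $O(b^{10}/m)\to0$. The windows are independent, and each has level density $b^2$. The law of rare events gives the Poisson limit, and the matching is a coupling that realizes this convergence.

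*Proof of (S3).* Put $\rho=b^{-1/4}$. Use Eq. (4) with $t=6K/(m\rho)$ on a zone of length at most $4b$. Except with probability $Cb/(m\rho^2)$, all profiles of excess at most $3K/m$ have the same increment across the zone as the ground state, up to $\rho$. Apply this to the two end zones of every window. Apply it also, for the block, to all zones outside the cores. The total failure probability is $O(b^{-1/2})$.

Exchange the cores of $\psi$, one after another, with those of the window ground states $u_k$. This produces window profiles whose excesses add up to at most $X[\psi]+2\eta\bar k$. By (S1), the winding $q_k$ of the $k$th profile relative to $u_k$ is $0$ or, in an active window, $\operatorname{sgn}\mu_k$. Its excess is at least $\mu_kq_k$.

By the rigidity of the end zones, $\psi-u_k$ is within $\rho$ of an integer at each end of the core, and these two integers differ by $q_k$. The same holds for $u$ with all $q_k=0$, because with high probability no level lies within $o(1/m)$ of zero. Rigidity in the block identifies the integers of neighboring cores. This proves the statements on charges and energy.

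Equation (4) with the optimal $t$ also bounds the mean of the largest possible increment of $\psi-u$ between two given points of a window. The bound is $2b\sqrt{K/m}=o(1)$. Integration over $x$ and Markov's inequality give the $L^1$ estimate.

For the converse, transplant the cores of the excited window minimizers into $u$.

*Proof of (S2).* At the tilt $p=\mu_k$, the window has two reference ground states $\varphi_0$ and $\varphi_1$ with consecutive windings. Transplant the core of $\varphi_1$ into $\varphi_0$ through the inner buffers. The result $\varphi$ has excess at most $2\eta$ at this tilt. By (S1), it has one of these two windings. Rigidity of the end zones selects that of $\varphi_1$.

Now take arbitrary end phases. Transplant $\varphi_0$ to them through the outer buffers, which gives an excess of at most $2\eta$. Replacing the middle part by that of $\varphi$ changes the winding by one and costs at most $2\eta$ more. Two consecutive windings thus have excess at most $4\eta$ at the tilt $\mu_k$, which is (S2).

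## APPENDIX C: DOMAIN WALLS

*Bounds on the tension.* Let $\bar v(s)$ be the average of a staircase over the cluster of a clamp. When $\bar v$ is farther than $1/4$ from the well, optimizing inside the clamp gains at least $1/2$. Gains from disjoint clamps add. The gradient energy on the cluster is at least $(\partial_s\bar v)^2/2n$. Each clamp therefore contributes at least $1/(2\sqrt n)$ to $\tau_w$. Clamps have positive density, so $\sigma>0$.

Shifting the ground state rigidly during a unit interval of $s$ shows that $\sigma_w\le\frac12+W_0$. Adjusting the ends costs $o(|I|)$.

*An exact identity.* Let $v$ be an optimal staircase on a long interval $I_*$. It is harmonic between the defects and smooth up to them, and $v_x$ jumps by $W'$ across each defect.

We use the ordering argument for minimizers of periodic problems [14]. The maximum and minimum of $v$ and a translate of $v$ in $s$ are again minimizers. The strong maximum principle, with Hopf's lemma at the defects, shows that the translates are ordered and that $v_s>0$.

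Any profile can therefore be written as $\psi(x)=v(x,s(x))$. Substitution gives
$$E_{I_*}[\psi]=\frac12\int v_s^2\,(1+s'^2)\,dx+\Omega,\tag{C1}$$
$$\Omega=\int\Big[\tfrac12(v_x^2-v_s^2)\,dx+v_xv_s\,ds\Big]+\sum_iW .$$
The form in brackets is closed because $v$ is harmonic. At a defect, its jump cancels the variation of $W$. Hence $\Omega$ depends only on the end values of $\psi$. At each end $v_s=1/w$, and $\int_0^wv_x\,ds=0$ because the additive constant is free. So $\Omega$ depends only on the end phases.

Define $g(x,v(x,s))=v_s^2/2$. Then $\int\sigma_g\,dx=2\mathcal K$, where $\mathcal K$ is the term $\frac12\int_0^w\|v_s\|^2ds$ of $\tau_w(I_*)$.

*Proof of (W).* Let $I_*$ consist of many blocks of length $\lambda$. We take $w\gg\lambda/(\eta\delta)$, assuming $\eta\le1$, and then let $|I_*|\to\infty$. The nonzero Fourier modes of $v-s/w$ obey a screened equation with the bounded sources $W'$. Hence $\overline{\sigma_g(x)}\le C(w)$, and the first and last blocks are negligible.

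By Eq. (C1), $\Omega$ is at most the ground state energy for the given end phases. That energy exceeds $e_{I_*}$ by an amount of bounded mean. Insert $\psi=v(\cdot,s)$ and integrate over one period. This gives
$$\overline{\int\sigma_g\,dx}\ge\overline{\tau_w(I_*)}-Cw\ge\sigma|I_*|-Cw .\tag{C2}$$

Choose $s_0$ with $\frac12\|v_s(\cdot,s_0)\|^2\le\mathcal K/w$. Let $u$ be the ground state with the end phases of $v(\cdot,s_0)$. Let $\varrho(I)$ be the contribution of $I$ to the first term of Eq. (C1), evaluated at $\psi=u$. Then $\varrho(I_*)\le\mathcal K/w$.

Extend any profile that has the end phases of $u$ on $I$ by integer shifts of $u$. Equation (C1) gives
$$\int_Ig(x,\psi)\,dx\le X[\psi]+\varrho(I).\tag{C3}$$
For a randomly chosen block, the mean of $\varrho$ is at most $C\lambda/w\ll\eta\delta$. This proves the first inequality in Eq. (6), except with small probability.

An arbitrary profile on $I$ can be joined to the phases of $u$ over a unit distance on each side. Equation (C3) for the enlarged interval then gives
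$$\int_Ig(x,\psi)\,dx\le E_I[\psi]-e_I+r_I ,$$
where $r_I$ has bounded mean for a randomly placed interval with $|I|\le\lambda$. Insert the optimal staircase of a fixed period $w_0$, and use $\frac12\psi_s^2+g\ge\sqrt{2g}\,|\psi_s|$, where $\psi_s$ is its $s$-derivative. Then insert the constant profiles. We obtain
$$\int_I\sigma_g\le\tau_{w_0}(I)+w_0r_I,\qquad\int_I\int_0^1g\,du\,dx\le W_0N_I+r_I .\tag{C4}$$

Divide each block into $\lceil C/\delta\rceil$ equal pieces, and pick one piece $I$ at random. By Eq. (C2), the mean of $|I|^{-1}\int_I\sigma_g$ is at least $\sigma-o(1)$. By Eq. (C4), this variable is bounded above by one that tends to $\sigma_{w_0}$ in $L^1$ as $\lambda\to\infty$. Choosing $\sigma_{w_0}$ close to $\sigma$ makes it arbitrarily close to $\sigma$ in $L^1$.

Replacing $g$ by $\min(g,g_0)$ lowers its mean by at most $C/\sqrt{g_0}$, again by Eq. (C4). Markov's inequality now gives the second inequality in Eq. (6) for a randomly chosen block, except with small probability. The constants $g_0$ and $\lambda_0$ do not depend on $w$ or $\eta$.

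Finally, the *existence* of end phases and of a potential that satisfy Eq. (6) depends only on the defects in the block. All blocks have the same distribution, so (W) follows.

## APPENDIX D: LIST OF RECURRENT SYMBOLS

| Symbol | Quantity | Definition |
|---|---|---|
| $f$, $F$ | reduced force, energy of a driven profile | Sec. II A |
| $\tau_w$, $\sigma$ | cost of a staircase, reduced tension | Sec. II B |
| $U[u]$, $U_L$ | escape barrier and its supremum | Sec. II C |
| $X$, $\mu_k$ | excess energy, soliton level | Sec. III |
| $\lambda$, $b^2$, $b$ | lengths of block, window and buffer | Sec. III B |
| $g$, $\sigma_g$ | effective potential, local tension | Sec. III C |
| $P$, $\zeta$, $\gamma$ | Fermi line, half its slope, its mean slope | Sec. IV |
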